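# A direct proof of the Lie correspondence for multiplicative connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pugliese, Sparano and Vitagliano proved that multiplicative linear connections on a source simply connected Lie groupoid correspond bijectively to infinitesimally multiplicative (IM) connections on its Lie algebroid. We give a short, self-contained proof. Integrating an IM connection reduces to finding a primitive of a closed 1-form on each source fibre, with values in a fixed vector space. The proof needs only that the source fibres be connected with vanishing first real cohomology.

## 1. The theorem

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, unit $u$ and multiplication $m:G^{(2)}\to G$. The base $M$ and the fibres $G_x=s^{-1}(x)$ are Hausdorff, but $G$ need not be. The Lie algebroid is $A=\ker ds|_M$, with anchor $\rho=dt|_A$. For $a\in\Gamma(A)$ we write $a^R$ for the right-invariant vector field, so that $[a,b]^R=[a^R,b^R]$.

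A *connection on* a manifold is a linear connection in its tangent bundle, possibly with torsion. For a 1-form $\theta$ put $(\nabla\theta)(X,Y)=(\nabla_X\theta)(Y)$. A map $\varphi:(N,\nabla)\to(N',\nabla')$ is *affine* if $\nabla\varphi^*\theta=\varphi^*\nabla'\theta$ for all local 1-forms $\theta$.

A connection $\nabla$ on $G$ is **multiplicative** if $s$ and $t$ are both affine for some connection $\nabla^M$ on $M$, and $m$ is affine for the restriction of $\nabla\times\nabla$ to $G^{(2)}$. We check in §3 that this restriction exists.

An **IM connection** is a tuple $(\mathcal F,\nabla^A,\nabla^M,l)$ consisting of

- a second order linear differential operator $\mathcal F:\Gamma(A)\to\Gamma(T^*M\otimes T^*M\otimes A)$,
- connections $\nabla^A$ in $A$ and $\nabla^M$ in $TM$,
- a bundle map $l:A\to T^*M\otimes A$,

subject to the following equations, in which $D=\nabla^A$ and $\bar D=\nabla^A+l$:

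$$
\begin{aligned}
\mathcal F(fa)(X,Y)&=f\mathcal F(a)(X,Y)+(\nabla^Mdf)(X,Y)\,a+Y(f)D_Xa+X(f)\bar D_Ya, &&\text{(I0)}\\
[a,b]&=D_{\rho a}b-\bar D_{\rho b}a, &&\text{(I1)}\\
\mathcal F(a)(\cdot,\rho b)&=\mathcal L_a(Db)-D[a,b], &&\text{(I2)}\\
\mathcal F(a)(\rho b,\cdot)&=\mathcal L_a(\bar Db)-\bar D[a,b], &&\text{(I3)}\\
\mathcal F([a,b])&=\mathcal L_a\mathcal F(b)-\mathcal L_b\mathcal F(a). &&\text{(I4)}
\end{aligned}
$$

Here $\mathcal L_a(\beta\otimes b)=\mathcal L_{\rho a}\beta\otimes b+\beta\otimes[a,b]$ for covariant tensors $\beta$. This is [PSV, Definition 4.5], except that (I3) is replaced there by the difference (I3) − (I2), namely
$$l([a,b])=\mathcal L_a\,l(b)-\mathcal F(a)(\rho b,\cdot)+\mathcal F(a)(\cdot,\rho b).$$

For a $TG$-valued covariant tensor $S$ on $G$, put $P(S)=\mathrm{pr}_A\circ u^*S$, where $\mathrm{pr}_A:TG|_M\to A$ is the projection with kernel $TM$.

**Theorem.**

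1. *Let $\nabla$ be a multiplicative connection on $G$, with torsion $T$ and projection $\nabla^M$. Then $\nabla^M$ is also the restriction of $\nabla$ to the units, and*
$$\mathcal F(a)=P(\mathcal L_{a^R}\nabla),\qquad \nabla^Aa=P(\nabla a^R),\qquad l(a)=P(\iota_{a^R}T)\tag{1}$$
*define an IM connection $(\mathcal F,\nabla^A,\nabla^M,l)$.*
2. *If the source fibres are connected, this assignment is injective.*
3. *If moreover $H^1(G_x;\mathbb R)=0$ for all $x$, it is a bijection onto the set of IM connections. In particular, it is a bijection when $G$ is source simply connected.*

### Previous work

Part 1 and the source simply connected case of part 3 form the main result of Pugliese, Sparano and Vitagliano [PSV, Theorems 1.1 and 4.9]. Theirs is the only proof I know of. It splits a connection into its torsion and its geodesic spray, and has four ingredients:

- the Lie theory of multiplicative tensors of Bursztyn and Drummond [BD], applied to the torsion;
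- the Lie theory of multiplicative vector fields of Mackenzie and Xu [MX], applied to the spray on $TG\rightrightarrows TM$;
- a translation of the IM equations into conditions on torsion and spray, proved in an appendix using connections on graded manifolds;
- a verification that the integrated vector field is again a spray.

### What is new

The proof below uses none of these ingredients. It also uses no prolongation of $G$ or $A$, and neither Lie's second theorem nor a van Est theorem. Beyond tensor calculus, it needs only uniqueness for linear ODEs, the Poincaré lemma and continuation along paths.

The new observation is that the IM equations force the unknown part of the connection into a bundle pulled back by $s$. On that bundle, $\mathcal L_{a^R}$ is ordinary differentiation along the source fibres. This also gives the weaker hypothesis in part 3, and the exact obstruction to integration on any source connected groupoid (§5).

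Some of the ideas are borrowed. Characterising multiplicativity through right-invariant derivatives goes back to Lu and Weinstein [LW], and Proposition 4 is modelled on the criterion for tensors in [BD, §3]. Integrating closed forms along source fibres is the classical way to integrate 1-cocycles [WX, C]. The tensor $H_\varphi$ below is the usual second fundamental form of a map [V].

## 2. Calculus with connections

Let $\nabla$ be a connection on a manifold $N$. Its opposite is the connection $\bar\nabla_XY=\nabla_YX+[X,Y]$, and $\bar\nabla V=\nabla V+\iota_VT$. To a vector field $V$ we attach three vector-valued tensors,
$$K_1(V)=\nabla V,\qquad K_2(V)=\bar\nabla V,\qquad K_3(V)=\mathcal L_V\nabla,$$
where $(\mathcal L_V\nabla)(X,Y)=[V,\nabla_XY]-\nabla_{[V,X]}Y-\nabla_X[V,Y]$. They satisfy identities of the same shape as the IM equations:

$$
\begin{aligned}
(\mathcal L_{fV}\nabla)(X,Y)&=f(\mathcal L_V\nabla)(X,Y)+(\nabla df)(X,Y)\,V+Y(f)\nabla_XV+X(f)\bar\nabla_YV, &&\text{(U0)}\\
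[U,V]&=\nabla_UV-\bar\nabla_VU, &&\text{(U1)}\\
(\mathcal L_U\nabla)(\cdot,V)&=\mathcal L_U(\nabla V)-\nabla[U,V], &&\text{(U2)}\\
(\mathcal L_U\nabla)(V,\cdot)&=\mathcal L_U(\bar\nabla V)-\bar\nabla[U,V], &&\text{(U3)}\\
\mathcal L_{[U,V]}\nabla&=\mathcal L_U\mathcal L_V\nabla-\mathcal L_V\mathcal L_U\nabla. &&\text{(U4)}
\end{aligned}
$$

Indeed, (U0) follows by expanding with $[fV,Z]=f[V,Z]-Z(f)V$. Identities (U1) and (U2) restate the definitions. The Jacobi identity gives (U4). It also gives $(\mathcal L_U\bar\nabla)(X,Y)=(\mathcal L_U\nabla)(Y,X)$, so (U3) is (U2) for $\bar\nabla$.

For a smooth map $\varphi:(N,\nabla)\to(N',\nabla')$, the formula
$$\theta\circ H_\varphi=\nabla\varphi^*\theta-\varphi^*\nabla'\theta$$
defines a $\varphi^*TN'$-valued 2-tensor $H_\varphi$, since the right side is tensorial in $\theta$. It vanishes exactly when $\varphi$ is affine, and it obeys the chain rule
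$$H_{\psi\circ\varphi}=d\psi\circ H_\varphi+H_\psi(d\varphi\,\cdot,d\varphi\,\cdot).\tag{2}$$
If $X,Y$ are $\varphi$-related to $X',Y'$, then $H_\varphi(X,Y)=\nabla'_{X'}Y'-d\varphi(\nabla_XY)$. So for submersions and embeddings, "affine" agrees with the notion of related connections in [PSV]. Adding a tensor $S$ to $\nabla$ subtracts $d\varphi\circ S$ from $H_\varphi$. Adding $S'$ to $\nabla'$ adds $S'(d\varphi\,\cdot,d\varphi\,\cdot)$.

Call $\varphi$-related vector fields $V,V'$ **matched** if their three tensors are also $\varphi$-related, that is, if
$$\delta_i:=K_i(V')(d\varphi\,\cdot,\dots)-d\varphi\circ K_i(V)$$
vanishes for $i=1,2,3$.

**Lemma 1.** *If $V,V'$ are $\varphi$-related and $\theta$ is a local 1-form on $N'$, then*
$$H_\varphi(\cdot,V)=\delta_1,\qquad H_\varphi(V,\cdot)=\delta_2,\qquad \mathcal L_V(\theta\circ H_\varphi)=(\mathcal L_{V'}\theta)\circ H_\varphi+\theta\circ\delta_3.\tag{3}$$
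*In particular, if $\varphi$ is affine, then all related vector fields are matched.*

*Proof.* By the Leibniz rule, every 1-form $\eta$ satisfies
$$
\begin{aligned}
(\nabla\eta)(\cdot,V)&=d(\eta(V))-\eta\circ\nabla V,\\
(\nabla\eta)(V,\cdot)&=\mathcal L_V\eta-\eta\circ\bar\nabla V,\\
\mathcal L_V(\nabla\eta)&=\nabla(\mathcal L_V\eta)-\eta\circ\mathcal L_V\nabla .
\end{aligned}
$$
Take $\eta=\varphi^*\theta$, and subtract the pullbacks of the same identities for $\theta,V',\nabla'$. ∎

**Lemma 2.** *Let $\pi:N\to N_0$ be a submersion with connected fibres and a section $\sigma$. Suppose that $\ker d\pi$ is spanned by vector fields $V$, each matched under $\varphi$ with some $V'$. Suppose also that $\sigma$ and $\varphi\circ\sigma$ are affine for some connection on $N_0$. Then $\varphi$ is affine.*

*Proof.* By (2), $H_\varphi(d\sigma\,\cdot,d\sigma\,\cdot)=0$. By (3), $H_\varphi$ vanishes when either argument lies in $\ker d\pi$. So $H_\varphi=0$ at every point of $\sigma(N_0)$.

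Let $\theta$ run over a local coframe. The last equation of (3) is then a homogeneous linear ODE for the components of $H_\varphi$ along the integral curves of $V$. Hence the zero set of $H_\varphi$ is invariant under the local flows of the fields $V$. It is therefore open in each fibre of $\pi$. It is also closed and meets each fibre, so it is all of $N$. ∎

## 3. Multiplicativity as a differential equation

The **lift** of an $A$-valued covariant tensor $\Phi$ on $M$ is the tensor on $G$ given by
$$\Phi^R(X_1,\dots,X_p)=dR_g\,\Phi(dtX_1,\dots,dtX_p),\qquad X_j\in T_gG,$$
where $R_g$ is right translation. Thus $(\beta\otimes b)^R=t^*\beta\otimes b^R$ and $P(\Phi^R)=\Phi$. Since $a^R$ is $t$-related to $\rho a$,
$$\Phi^R(\dots,a^R,\dots)=\Phi(\dots,\rho a,\dots)^R,\qquad \mathcal L_{a^R}\Phi^R=(\mathcal L_a\Phi)^R.\tag{4}$$

Suppose that $s$ and $t$ are affine for $\nabla$ and $\nabla^M$. The forms $\eta=\mathrm{pr}_1^*s^*\beta-\mathrm{pr}_2^*t^*\beta$, with $\beta\in\Omega^1(M)$, span the conormal bundle of $G^{(2)}$ in $G\times G$. Their derivatives
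$$(\nabla\times\nabla)\eta=\mathrm{pr}_1^*s^*\nabla^M\beta-\mathrm{pr}_2^*t^*\nabla^M\beta$$
pull back to zero on $G^{(2)}$. So $\nabla\times\nabla$ restricts to $G^{(2)}$, and both projections $G^{(2)}\to G$ are affine. By (2), a map $\varphi=(\varphi_1,\varphi_2)$ into $G^{(2)}$ has $H_\varphi=(H_{\varphi_1},H_{\varphi_2})$.

We shall use the section $\varepsilon(k)=(1_{t(k)},k)$ of $\mathrm{pr}_2:G^{(2)}\to G$, which satisfies $m\circ\varepsilon=\mathrm{id}$. We shall also use the vector field $V_a=(a^R,0)$ on $G^{(2)}$, which is $m$-related to $a^R$.

**Lemma 3.** *Let $s$ and $t$ be affine. Then $V_a$ and $a^R$ are matched under $m$ if and only if the three tensors $K_i(a^R)$ are lifts.*

*Proof.* Write $K=K_i(a^R)$. Lemma 1, applied to the two projections, gives $K_i(V_a)(Z,\dots)=(K(d\mathrm{pr}_1Z,\dots),0)$. At a point $(g,k)$ we have $dm(\xi,0)=dR_k\xi$. So the matching condition reads
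$$K(dm\,Z,\dots)=dR_k\,K(d\mathrm{pr}_1Z,\dots),\qquad Z,\ldots\in T_{(g,k)}G^{(2)}.$$
Every lift satisfies this, because $t\circ m=t\circ\mathrm{pr}_1$ and $R_{gk}=R_k\circ R_g$. Conversely, taking the arguments in the image of $d\varepsilon$ gives $K=P(K)^R$. ∎

Given a tuple $(\mathcal F,\nabla^A,\nabla^M,l)$, consider the following conditions on a connection $\nabla$ on $G$:

- **(a)** $\nabla a^R=(Da)^R$ and $\bar\nabla a^R=(\bar Da)^R$ for all $a\in\Gamma(A)$;
- **(b)** $t$ is affine;
- **(c)** $\mathcal L_{a^R}\nabla=\mathcal F(a)^R$ for all $a\in\Gamma(A)$;
- **(d)** $u$ is affine.

**Proposition 4.** *A multiplicative connection satisfies* (a)–(d) *for the tuple given by* (1), *and this tuple is an IM connection.*

*Conversely, let the source fibres be connected. For a given tuple,* (a)–(d) *have at most one solution. Any solution is multiplicative and induces that tuple.*

*Proof.* Let $\nabla$ be multiplicative. Condition (b) holds by definition. Conditions (a) and (c) follow from Lemmas 1 and 3.

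For (d), let $\xi=H_u(X,Y)$. Applying (2) to $s\circ u=t\circ u=\mathrm{id}$ gives $ds\,\xi=dt\,\xi=0$. Applying it to $u=m\circ(u,u)$ gives
$$\xi=dm(\xi,\xi)=dm(\xi,0)+dm(0,\xi)=2\xi.$$
Hence $\xi=0$.

Formulas (1) show that $\mathcal F$ has order at most two, that $\nabla^A$ is a connection and that $l$ is tensorial. Now write (U0)–(U4) for right-invariant vector fields and the function $t^*f$. By (a)–(c) and (4), the resulting identities are, term by term, the lifts of (I0)–(I4). Lifting is injective, so the tuple is an IM connection.

For the converse, let $\nabla$ satisfy (a)–(d). We apply Lemma 2 three times.

- Take $\varphi=s$ and $(\pi,\sigma)=(s,u)$. Lifts take values in $\ker ds$, so $a^R$ is matched with $0$. Hence $s$ is affine.
- Take $\varphi=m$ and $(\pi,\sigma)=(\mathrm{pr}_2,\varepsilon)$. The fibres of $\mathrm{pr}_2$ are copies of source fibres, and $\varepsilon=(u\circ t,\mathrm{id})$ is affine. By Lemma 3, $V_a$ is matched with $a^R$. Hence $m$ is affine.
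- If $\nabla'$ is another solution, take $\varphi=\mathrm{id}:(G,\nabla)\to(G,\nabla')$ and $(\pi,\sigma)=(s,u)$. Each $a^R$ is matched with itself. Hence $\nabla=\nabla'$.

Finally, applying $P$ to (a) and (c) gives (1). ∎

This proves parts 1 and 2 of the Theorem.

## 4. Integration

Fix an IM connection. By Proposition 4, part 3 follows once we solve (a)–(d). We first solve (a)–(c) locally, and then continue the solution along the source fibres with (d) as initial condition.

Call vectors in $\ker ds$ *vertical*. Call a tensor *horizontal* if it vanishes whenever one of its arguments is vertical. Put
$$W=T^*M\otimes T^*M\otimes(\ker dt)|_M .$$
A section $h$ of $s^*W$ defines a tensor on $G$ by left translation:
$$h^L(X,Y)=dL_g\,h(g)(dsX,dsY),\qquad X,Y\in T_gG.$$
The tensors $h^L$ are exactly the horizontal 2-tensors with values in $\ker dt$. Therefore, if $\nabla$ satisfies (a) and (b), then the connections satisfying (a) and (b) are exactly the $\nabla+h^L$.

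On $G_x$, the section $h$ is a function with values in the fixed vector space $W_x$. So its derivative $a^R(h)$ makes sense, and
$$\mathcal L_{a^R}h^L=\big(a^R(h)\big)^L.\tag{5}$$
To see this, expand $h$ in a local frame of $W$, and note that $\mathcal L_{a^R}$ kills both $s$-pullbacks and left-invariant vector fields.

A *box* is a chart $O\cong B\times\mathbb R^r$ of $G$ in which $s$ is the projection onto a coordinate domain $B\subset M$. Boxes cover $G$.

**Lemma 5.** *Every box $O$ carries a solution $\nabla^O$ of* (a)–(c). *The solutions on an open subset of $O$ are exactly the $\nabla^O+h^L$ with $h$ smooth and locally constant along the source fibres.*

*Proof.* The second assertion follows from (5). We construct $\nabla^O$ in three steps.

*Step 1: solving* (a). Right translation identifies $\ker ds$ with $t^*A$. So $D$ and $\bar D$ pull back to connections $D^R$ and $\bar D^R$ in $\ker ds$. For vertical $U,V$, the expression $D^R_UV-\bar D^R_VU-[U,V]$ is tensorial. By (I1) it vanishes on right-invariant fields, so it vanishes identically. On the coordinate fields of $O$ we may therefore define
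$$
\nabla_{\partial_i}\partial_j=
\begin{cases}
D^R_{\partial_i}\partial_j&\text{if $\partial_j$ is vertical,}\\
\bar D^R_{\partial_j}\partial_i&\text{if $\partial_i$ is vertical,}\\
0&\text{if neither is,}
\end{cases}
$$
since the first two cases agree when both apply. On vertical fields we have $\nabla=D^R$ and $\bar\nabla=\bar D^R$, which is (a).

*Step 2: solving* (b). For any $\nabla$ satisfying (a), let
$$E_a=\mathcal L_{a^R}\nabla-\mathcal F(a)^R$$
be the error in (c). Subtract the lifts of the IM equations from the corresponding identities (U), written for right-invariant fields. Equations (I2) and (I3) show that $E_a$ is horizontal. Equations (I0) and (I4) give
$$E_{fa}=(t^*f)\,E_a+(df\circ H_t)\otimes a^R,\tag{6}$$
$$E_{[a,b]}=\mathcal L_{a^R}E_b-\mathcal L_{b^R}E_a.\tag{7}$$

Inserting $a^R$ into either slot of (6) shows that $H_t(a^R,\cdot)$ and $H_t(\cdot,a^R)$ vanish wherever $a^R\ne0$. So $H_t$ is horizontal. Choose a right inverse $\kappa:t^*TM\to TG$ of $dt$ over $O$, and replace $\nabla$ by $\nabla+\kappa\circ H_t$. This preserves (a) and makes $H_t$ zero. From now on, $E_a$ refers to this new connection.

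*Step 3: solving* (c). By (6), the value $E_a(g)$ now depends only on $a(t(g))$, and does so linearly. For a horizontal vector-valued tensor $S$, a vertical field $V$ and a function $\chi$, we have
$$\mathcal L_{\chi V}S=\chi\,\mathcal L_VS-(d\chi\circ S)\otimes V.$$
Put $b=fa$ in (7), and write $\chi=t^*f$. Since $[a,fa]=(\rho a)(f)\,a$, we get
$$a^R(\chi)\,E_a=\mathcal L_{a^R}(\chi E_a)-\mathcal L_{\chi a^R}E_a=a^R(\chi)\,E_a+(d\chi\circ E_a)\otimes a^R .$$
Thus $dt\circ E_a=0$ wherever $a^R\neq0$. Where $a^R=0$, the tensor $E_a$ itself vanishes.

So $E_a$ is horizontal, takes values in $\ker dt$, and is tensorial in $a^R$. In other words,
$$E_a=\omega(a^R)^L\tag{8}$$
for a smooth section $\omega$ of $(\ker ds)^*\otimes s^*W$. Along $G_x$, this is a $W_x$-valued 1-form. By (5), equation (7) becomes
$$\omega([a^R,b^R])=a^R\big(\omega(b^R)\big)-b^R\big(\omega(a^R)\big).$$
This says that $\omega$ is closed on each fibre. By the Poincaré lemma,
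$$h(x,y)=\int_0^1\omega_{(x,\tau y)}(y)\,d\tau$$
is a smooth fibrewise primitive of $\omega$ on $B\times\mathbb R^r$. By (5) and (8), the connection $\nabla^O=\nabla-h^L$ satisfies (a)–(c). ∎

**Proof of part 3 of the Theorem.** Connections on $G$ are the sections of an affine bundle $\mathcal C\to G$, whose fibre coordinates are the Christoffel symbols. Call a section of $\mathcal C$ over an open subset of $G_x$ *parallel* if it is locally the restriction of a solution of (a)–(c).

*Continuation.* By Lemma 5, the parallel sections over a connected open subset of $O\cap G_x$ are exactly the $\nabla^O+w^L$ with $w\in W_x$ constant. So parallel germs continue uniquely along paths in $G_x$. Continuation around a loop adds a constant that depends only on the homotopy class of the loop. This defines a homomorphism
$$\mathrm{per}_x:\pi_1(G_x,1_x)\longrightarrow (W_x,+).\tag{9}$$
It is zero, because $\operatorname{Hom}(\pi_1(G_x),\mathbb R)=H^1(G_x;\mathbb R)=0$. Hence every parallel germ at $1_x$ extends uniquely to $G_x$.

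*Initial condition.* The tensor $H_u(x)$ depends only on the value of the connection at $1_x$. For a local solution it lies in $W_x$, by (b) and (2) applied to $t\circ u=\mathrm{id}$. Adding $w^L$ to the connection adds $w$ to $H_u(x)$. So exactly one parallel section over $G_x$ has $H_u(x)=0$. As $x$ varies, these sections form a section $\nabla$ of $\mathcal C$ over all of $G$.

*Smoothness.* On a box, $\nabla=\nabla^O+(w\circ s)^L$ for some section $w$ of $W|_B$, not yet known to be smooth. Thus $\nabla$ is smooth near $(x,y)\in O$ if and only if $w$ is smooth near $x$, and this condition does not involve $y$. So the points of $G_x$ having a neighbourhood in $G$ on which $\nabla$ is smooth form an open and closed subset of $G_x$. This subset contains $1_x$: in a box around $1_x$ we have $w=-H_u$ near $x$, with $H_u$ computed for $\nabla^O$. Since $G_x$ is connected, $\nabla$ is smooth everywhere.

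By Lemma 5, $\nabla$ satisfies (a)–(c), and it satisfies (d) by construction. By Proposition 4, it is multiplicative and induces the given IM connection. ∎

## 5. Consequences

**The exact obstruction.** Let $G$ be any source connected Lie groupoid. An IM connection comes from a multiplicative connection on $G$ if and only if all the homomorphisms (9) vanish. Indeed, the proof above used the hypothesis on $H^1$ only to make them vanish. Conversely, by Proposition 4, a multiplicative connection restricts to a global parallel section over each $G_x$.

**A formula.** Suppose $G$ is Hausdorff and satisfies the hypotheses of part 3. Conditions (a) and (b) are pointwise affine in $\nabla$, so Steps 1 and 2 and a partition of unity give a global connection $\nabla^0$ satisfying them. Let $\omega$ and $H_u$ be computed for $\nabla^0$. Then the multiplicative connection is
$$\nabla=\nabla^0-h^L,\qquad h(g)=H_u(s(g))+\int_{1_{s(g)}}^{g}\omega ,$$
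where the integral is taken along any path in the source fibre.

**The obstruction can be nonzero.** Let $G=\mathbb R\times S^1\rightrightarrows\mathbb R$ be the trivial bundle of circle groups, with coordinates $(x,\vartheta)$. Take the standard flat connections $\nabla^M$ and $\nabla^A$, take $l=0$, and put $\mathcal F(a)=(a''+qa)\,dx\otimes dx$ with $q\in\mathbb R$. Equation (I0) is the product rule, and (I1)–(I4) read $0=0$. The standard flat connection on $G$ satisfies (a) and (b), and has $\omega=-q\,d\vartheta$. So this IM connection integrates to $G$ only when $q=0$.

## References

[BD] H. Bursztyn, T. Drummond, *Lie theory of multiplicative tensors*, Math. Ann. 375 (2019), 1489–1554; arXiv:1705.08579.

[C] M. Crainic, *Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003), 681–721.

[LW] J.-H. Lu, A. Weinstein, *Poisson Lie groups, dressing transformations, and Bruhat decompositions*, J. Differential Geom. 31 (1990), 501–526.

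[MX] K. Mackenzie, P. Xu, *Classical lifting processes and multiplicative vector fields*, Quart. J. Math. Oxford 49 (1998), 59–85.

[PSV] F. Pugliese, G. Sparano, L. Vitagliano, *Multiplicative connections and their Lie theory*, arXiv:2011.04597.

[V] J. Vilms, *Totally geodesic maps*, J. Differential Geom. 4 (1970), 73–79.

[WX] A. Weinstein, P. Xu, *Extensions of symplectic groupoids and quantization*, J. Reine Angew. Math. 417 (1991), 159–189.
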